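# The Crosscap Constraint: Completeness, Uniqueness and Existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider conformal field theories, rational or not, with a parity symmetry, a discrete spectrum and a unique vacuum. We prove that the crosscap constraint has at most one solution up to scale, and that a non-zero solution, once normalized, obeys every sewing constraint on every non-orientable surface. In unitary theories such a solution always exists, and we express it in terms of oriented data.

## Introduction

The amplitudes of a two-dimensional conformal field theory are computed by cutting a surface into simple pieces, and the theory is consistent when the answer does not depend on the cuts. For orientable surfaces the resulting sewing constraints were listed by Sonoda [1] and, in the presence of boundaries, by Cardy and Lewellen [2]. Fioravanti, Pradisi and Sagnotti [3] found that non-orientable surfaces bring three more. Two of them arise on the Klein bottle and on the Möbius strip. The third, the crosscap constraint, is a linear equation for the one-point coefficients $\Gamma_k$ on the real projective plane. These authors sketched an induction suggesting that, for rational models, the list is then complete.

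The constraint was later adapted to a general parity $\Omega$ and solved in $SU(2)$ models, where it was seen to single out one crosscap [4]. Closed formulas followed for simple-current models [5]. The most general result is that of ref. [6], where consistent amplitudes on all surfaces are built for rational models from a Jandl algebra, a datum of the open sector. Complete sets of relations are known for topological theories [7]. For general irrational theories, however, the existence of a crosscap state is an assumption [8]. The recent ref. [9] lists the three conditions of ref. [3] and assumes that they are complete.

This letter settles these questions for a wide class of theories. We start from a theory that is consistent on all orientable surfaces, with or without boundaries, and has a parity $\Omega$ with $\Omega^2=1$. Its spectrum is discrete, and the vacuum is the only bulk state of dimension zero. Rationality is not required. With the definitions of the next Section, we prove three statements.

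**A. Uniqueness.** *Any two solutions of the crosscap constraint are proportional.*

**B. Completeness.** *A non-zero solution, suitably rescaled, extends the theory consistently to all surfaces, and every extension arises in this way. When such a solution exists, a theory without boundaries has exactly two extensions, differing by a sign for each crosscap. A theory with boundaries has exactly one.*

**C. Existence.** *If the theory is unitary, a non-zero solution exists and the extensions are unitary. The $\Gamma_k$ are given by eq. (13).*

Thus the Klein-bottle and Möbius constraints, with arbitrary insertions, only fix one overall factor. In the unitary case, non-orientable surfaces impose no condition beyond parity invariance. The several crosscaps known in a given model belong to different parities, or carry defect lines [5,10]. We do not prove existence for non-unitary theories, and we do not treat fermionic theories or continuous spectra, such as that of Liouville theory.

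The absence of an obstruction and the two-fold ambiguity agree with what the cobordism classification of invertible theories leads one to expect [11]. Among our tools, the surgery on curves goes back to Lickorish [12]. Computing norms by doubling surfaces is a standard use of reflection positivity. It underlies the reconstruction theorem of ref. [13], which however takes the partition functions of all closed manifolds as given.

The next Section defines the amplitudes that need no crosscap state. The following one proves A and B, and the one after it proves C. The last Section tests eq. (13) on the Ising model.

## Twisted Cuts and Regular Surfaces

We use Segal's formulation of sewing [14]. A *surface* is a compact Riemannian two-manifold, possibly disconnected, with no orientation chosen. Its edge consists of physical *boundaries* and of parametrized *legs*. A closed leg is a circle $\theta\in\mathbb R/2\pi\mathbb Z$ with a flat cylindrical collar. An open leg is an interval of length $\pi$ with a flat collar, ending on boundaries. If boundaries are allowed, we collect the boundary conditions, with their parity images and Chan–Paton multiplicities, into a single direct sum.

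Closed legs carry a space $H=\bigoplus_\Delta H_\Delta$, graded by $D=L_0+\bar L_0$. The $\Delta$ are real, there are finitely many states below any bound, and each level has a non-degenerate symmetric bilinear form $(\ ,\ )$. Open legs carry a non-zero space of the same kind. The theory assigns to every *orientable* surface an amplitude $Z(\Sigma)$, a tensor with one index for each leg, with the following properties.

1. $Z$ is invariant under isometries and multiplicative under disjoint unions. A Weyl transformation that is trivial near the legs multiplies it by the exponential of the Liouville action, a positive local factor that does not involve an orientation.
2. Sewing two legs, $\theta$ to $\theta$, contracts their indices. Reversing the parametrization of a leg acts by $\Omega$.
3. A cylinder of length $t$ gives $E_t=e^{-t(D-c/12)}$, and a strip gives the analogous operator. The space $H_0$ is spanned by the amplitude $|0\rangle$ of a *cap*, a fixed rotationally symmetric disk.

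By adding a Gauss–Bonnet term we may give $|0\rangle$ unit square. The absence of a chosen orientation is what parity invariance means here. Given an oriented theory with a parity, one orients $\Sigma$ arbitrarily and applies $\Omega$ to the legs that run the wrong way. An *extension* is an assignment that obeys 1–3 on all surfaces and agrees with $Z$ on the orientable ones.

The theory is *unitary* if $D\ge0$ and the state spaces have real forms on which $(\ ,\ )$ is positive and all amplitudes are real. This is ordinary reflection positivity with a unitary parity, the real states being those fixed by the product of $\Omega$ and CPT.

Two conventions apply throughout. First, to cut out a conformally embedded piece, we make the embedding isometric by a Weyl transformation and divide by the Liouville factor. Second, the sums over intermediate levels are required to converge absolutely, whichever legs of the amplitudes and crosscap states are contracted.

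In a unitary theory the second requirement is automatic for amplitudes. The squared norm of $Z(\Sigma)$ is the amplitude of the double of $\Sigma$, each collar supplies a factor $e^{-\varepsilon\Delta}$, and the torus and annulus traces are finite. For a crosscap state $\Gamma$ it then suffices that $E_t\Gamma$ be normalizable for all $t>0$.

Call a connected surface with $n$ legs *odd* if it has no boundary and $\chi+n$ is odd, so that its number of crosscaps is odd. Call a surface *regular* if it has no odd component. Sewing legs of a regular surface gives a regular surface. We first show that

*the theory extends uniquely to regular surfaces, with properties 1–3.*

A *cut system* $\Lambda$ is a finite set of disjoint two-sided circles and arcs whose complement is orientable. They avoid the legs, the arcs end on boundaries, and each is the middle line of a conformally embedded cylinder or strip. Let $Z_\Lambda$ be the amplitude of the cut surface, with the new legs contracted in pairs. If $\Lambda$ and $\Lambda'$ are disjoint, property 2 for orientable surfaces gives

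$$Z_\Lambda=Z_{\Lambda\cup\Lambda'}=Z_{\Lambda'}\ .\tag{1}$$

To compare intersecting systems we use smooth maps $f:\Sigma\to\mathbb R/\mathbb Z$. Call $f$ *adapted* if it is constant on each leg and its winding number is odd precisely along orientation-reversing loops. Call $\Lambda$ *subordinate* to $f$ if $f(\Lambda)$ is not the whole circle.

Every $\Lambda$ is subordinate to some adapted map. Indeed, orient its complement, let $f$ wind once across a thin collar of each cut where the orientations clash, and let $f$ vanish elsewhere.

Conversely, let $f$ be adapted. By Sard's theorem, any interval contains a closed subinterval $I$ of values that are not taken on the legs and are regular both for $f$ and for its restriction to the boundary. Then $f^{-1}(I)$ is a union of annuli and rectangles, conformal to flat cylinders and strips. Their middle lines are isotopic to a level set of $f$, and therefore form a cut system $\Lambda_I$.

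If $\Lambda$ and $\Lambda'$ are both subordinate to $f$, their images miss intervals $I$ and $I'$ of this kind, which we may take disjoint. Applying eq. (1) along the chain $\Lambda,\Lambda_I,\Lambda_{I'},\Lambda'$ shows that they give the same amplitude, $Z_f$. A system stays subordinate under uniformly small changes of $f$, so $Z_f$ is constant in continuous families. Two adapted maps with equal winding numbers differ by a real function and can be interpolated linearly. Hence $Z_f$ depends at most on the winding numbers.

Now let $\Sigma$ be connected, regular and non-orientable. If it has no boundary, it arises from a connected orientable surface by sewing two legs with a twist, and the seam $\gamma$ is a cut system. Since $2\gamma$ is homologous to a combination of legs, every adapted $f$ has zero winding along $\gamma$. It can thus be deformed to be constant on $\gamma$, and $Z_f=Z_\gamma$ for all $f$.

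If $\Sigma$ has a boundary, capping its closed legs gives a space homotopy equivalent to a graph. Adapted maps, and hence cut systems, therefore exist. Given two such maps, choose a regular value $(a,a')$ of the pair $(f,f')$ that is not taken on the edge of $\Sigma$. Its preimage is a finite set of interior points. By pushing in fingers from the boundary we obtain a map $r:\Sigma\to\Sigma$ that misses these points, is homotopic to the identity and fixes the legs. The pair $(f\circ r,f'\circ r)$ then misses a rectangle $I\times I'$. The corresponding cut systems are disjoint, and so

$$Z_f=Z_{f\circ r}=Z_{f'\circ r}=Z_{f'}\ .$$

In both cases $Z(\Sigma)=Z_\Lambda$ is well defined, and property 2 allows no other definition. Property 1 is inherited from the cut surface. Property 2 holds because a cut system of the unsewn surface, together with the seams, is a cut system of the sewn one. This proves the statement.

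The simplest example is the Klein bottle $K_\beta$, a cylinder of length $\beta$ closed with a twist:

$$Z(K_\beta)=\mathrm{Tr}\,(\Omega E_\beta)\ .\tag{2}$$

The cap is reflection symmetric, so $\Omega|0\rangle=|0\rangle$ and eq. (2) does not vanish identically. We fix a Klein bottle $K$ with $Z(K)\neq0$.

We shall often add a *tube* to a surface. This means removing two caps, sewing in a cylinder of length $s$, and multiplying the amplitude by $e^{-cs/12}$. If $\Sigma$ is regular,

$$Z(\Sigma\text{ with a tube})=\sum_\Delta a_\Delta\,e^{-s\Delta}\ ,\qquad a_0=Z(\Sigma)\ .\tag{3}$$

The coefficients of such a series are unique. A linear identity among these amplitudes that holds for all $s$ therefore survives the removal of the tube. Notice that eq. (3) is not yet available for a tube joining two odd surfaces.

## The Crosscap Constraint and its Completeness

Let $M_t$ be the cylinder $[0,t]\times\mathbb R/2\pi\mathbb Z$ with $(0,\theta)$ identified with $(0,\theta+\pi)$. It is an odd surface with one leg. A *crosscap state* $\Gamma$ is a formal sum of one vector from each $H_\Delta$, and we write $\Gamma(t)=E_t\Gamma$.

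A *band* in $\Sigma$ is a conformal embedding $e$ of some $M_t$ in the interior, extending slightly past its leg. If $\Sigma\setminus e$ is regular, let $Z(\Sigma;e,\Gamma)$ be its amplitude with the new leg contracted with $\Gamma(t)$. This does not change if the band is made thinner. The crosscap constraint is the condition

$$Z(P;e,\Gamma)=Z(P;e',\Gamma)\tag{4}$$

for all bands $e,e'$ in any projective plane $P$ with two closed legs. Since $P\setminus e$ is a sphere with three legs, eq. (4) involves only $\Gamma$, $\Omega$ and the bulk OPE.

This is the constraint of refs. [3,4], written without conformal blocks. A deformation of $e$ is generated by a conformal vector field on the band, which acts through the operators $L_n-(-1)^n\bar L_{-n}$. Invariance under deformations is thus Ishibashi's gluing condition [15], and invariance under reversal of $e$ is $\Omega\Gamma=\Gamma$. There remain the two isotopy classes of one-sided curves in $P$. On a pair of primaries their equality reads

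$$\sum_kC_{ijk}\,\Gamma_k\,F^k_{i,j}(\eta)=\sum_kC_{i,\Omega j,k}\,\Gamma_k\,F^k_{i,\Omega j}(1-\eta)\ ,$$

where $\eta$ is the cross-ratio and the spin phases are absorbed in the blocks. We shall only use the form (4).

A *marking* of $\Sigma$ is a family of disjoint bands $e_1,\dots,e_k$ with regular complement. Every surface has one, since it suffices to choose a band in each odd component. Given solutions $\Gamma^{(1)},\dots,\Gamma^{(k)}$ of eq. (4), we contract the $i$-th new leg with $\Gamma^{(i)}$. The key fact is that

*the resulting amplitude is the same for all markings of $\Sigma$ with $k$ bands, even if $\Sigma$ is disconnected.* $\qquad(*)$

Let us first move a single band. Take $\Sigma$ connected, and either odd or with a boundary, so that the complement of any band is regular.

Suppose that $e$ and $e'$ lie in a subsurface $P$, a projective plane with two holes. If $\Sigma\setminus P$ has two components, join them by a tube. The complement of $P$ is now connected, and it has either a boundary or an even value of $\chi+n$. It is therefore regular, so we may cut along the edge of $P$ and apply eq. (4). Since $\Sigma\setminus e$ and $\Sigma\setminus e'$ are regular, eq. (3) allows us to remove the tube, and

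$$Z(\Sigma;e,\Gamma)=Z(\Sigma;e',\Gamma)\ .\tag{5}$$

Any one-sided simple curve $x$ has a Möbius neighborhood, which contains bands. Any two of these satisfy eq. (5), as one sees by removing a small disk from the neighborhood. They thus define an amplitude $Z(\Sigma;x)$ that is unchanged by small displacements of $x$.

We claim that $Z(\Sigma;x)=Z(\Sigma;y)$ whenever there is a third one-sided curve $u$ disjoint from both $x$ and $y$. Make $x$ and $y$ transverse, and proceed by induction on their number $m$ of intersections.

If $m=1$, a neighborhood of $x\cup y$ has $\chi=-1$ and a mod 2 intersection form of rank one. It is a projective plane with two holes, and eq. (5) applies.

If $m=0$, join neighborhoods of $x$, $y$ and $u$ by two strips to form a disk with three crosscaps. The simple curve that runs once through each crosscap is one-sided, and it meets $x$ and $y$ once each. The previous case then applies twice.

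If $m\ge2$, let $\alpha$ be an arc of $y$ between consecutive intersections $p$ and $q$. These points divide $x$ into arcs $x_1$ and $x_2$. The simple loops $\alpha\cup x_1$ and $\alpha\cup x_2$ add up to $x$ modulo 2, so one of them, say the first, is one-sided. Push $\alpha$ off $y$ and $x_1$ off $x$, choosing the sides so that both displaced arcs start in the same quadrant at $p$. Near $q$ they can be joined while crossing each of $x$ and $y$ at most once. The resulting one-sided curve misses $u$, meets $x$ at most once, and meets $y$ at most $(m-2)+1$ times. The claim follows by induction.

We can now prove $(*)$. Given two markings of $\Sigma$, make their bands thin. Add $k+1$ copies of $K$, and connect all components by tubes that avoid the bands. Choose a band $e_i''$ in the $i$-th copy of $K$ for each $i\le k$, and take the curve $u$ in the last copy. Starting from either marking, move the $i$-th band to $e''_i$, one $i$ at a time. At each step the surface with the other $k-1$ bands removed is connected, and is odd or has a boundary, so the claim applies. Both markings therefore give the same amplitude on the enlarged surface. Removing the tubes by eq. (3) and dividing by $Z(K)^{k+1}$ proves $(*)$.

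Statement A follows at once. Apply $(*)$ to two copies of $M_t$, with two solutions $\Gamma$ and $\Gamma'$ placed in either order. The result is

$$\Gamma(t)\otimes\Gamma'(t)=\Gamma'(t)\otimes\Gamma(t)\ ,\tag{6}$$

so that $\Gamma$ and $\Gamma'$ are proportional.

To prove B, let $\Gamma\ne0$ be a solution, and let $Z_k(\Sigma)$ be the amplitude with $\Gamma$ on each of $k$ bands. The Klein bottle has markings with no bands and with two, and we set $\lambda=Z_2(K)/Z_0(K)$. Suppose that $\Sigma$ has markings with $k$ and with $k+2j$ bands. Applying $(*)$ to the disjoint union of $\Sigma$ and $j$ copies of $K$ gives

$$Z_{k+2j}(\Sigma)=\lambda^j\,Z_k(\Sigma)\ .\tag{7}$$

Moreover $\lambda\neq0$. Indeed, for two copies of $M_t$ joined by a tube $Z_2=\lambda Z_0$, while the constant term of $Z_2$ is $\Gamma(t)\otimes\Gamma(t)\neq0$. As $\lambda$ is quadratic in $\Gamma$, exactly two rescalings, differing by a sign, make $\lambda=1$. In the absence of boundaries, the numbers of bands in any two markings of a surface differ by an even integer, and $Z_k(\Sigma)$ is then independent of $k$.

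If boundaries are allowed, let $N$ be an annulus joined to $K$ by a tube. The annulus amplitude is a non-empty sum of positive exponentials, so by eq. (3) we can choose the tube with $Z_0(N)\ne0$. This surface also has a marking with one band, and we set $\mu=Z_1(N)/Z_0(N)$. The same argument now gives

$$Z_{k+j}(\Sigma)=\mu^j\,Z_k(\Sigma)\tag{8}$$

whenever both markings exist. In particular $\mu^2=\lambda\ne0$. As $\mu$ is linear in $\Gamma$, exactly one rescaling makes $\mu=1$.

With these normalizations we define

$$Z(\Sigma)=Z_k(\Sigma)\qquad\text{for any marking of }\Sigma\ .\tag{9}$$

Markings of two surfaces combine into a marking of their union, and a marking remains one when legs are sewn. Properties 1–3 thus follow from those for regular surfaces, and eq. (9) is an extension.

Conversely, consider any extension. It agrees with ours on regular surfaces. By property 2 its amplitudes for $M_t$ have the form $\Gamma(t)$, where $\Gamma$ solves eq. (4), and all its amplitudes are given by eq. (9). Evaluating them on $K$ and, with boundaries, on $N$ forces $\lambda=1$ and $\mu=1$. Together with A, this completes the proof of B.

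## Unitarity and the Existence of the Crosscap

We now assume unitarity. Since $D\geq0$, the amplitude of a regular surface with tubes tends to the amplitude without them when all their lengths tend to infinity.

Let $X$ and $Y$ be connected odd surfaces, each with at least one leg. Neither has an amplitude yet, but joining them by a tube gives a regular surface, with an amplitude $V_s$. Let $V'_{s'}$ be the amplitude for any other position and length of the tube.

These vectors are real, so their inner product is obtained by sewing all corresponding legs. The resulting surface consists of the doubles $\hat X$ and $\hat Y$, joined by two tubes. A double has an even Euler number, and so $\hat X$ and $\hat Y$ are *regular*. Therefore

$$(V_s,V'_{s'})\ \longrightarrow\ Z(\hat X)\,Z(\hat Y)\qquad(s,s'\to\infty)\ .\tag{10}$$

The two squared norms have the same limit, and hence $\|V_s-V'_{s'}\|\to0$. It follows that

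$$W(X,Y)=\lim_{s\to\infty}V_s$$

exists in norm and does not depend on where the tube is attached.

Next, observe that $K_\beta$ is also a cylinder of circumference $2\beta$ and length $\pi$, ending on two crosscaps at $\theta=0$ and $\theta=\pi$. Rescaling it by $\pi/\beta$ produces no anomaly, since it is flat and closed. It then consists of two copies of $M=M_{\pi^2/2\beta}$ sewn together. Take $K=K_\beta$ with $\beta$ so large that the vacuum dominates eq. (2). Then $Z(K)>0$.

For $X=Y=M$, contracting the two legs of $V_s$ gives the amplitude of $K$ with a tube. The contraction commutes with the limit. Indeed, $V_s$ is $E_\varepsilon\otimes E_\varepsilon$ applied to the convergent vector for slightly thinner copies of $M$, and $E_{2\varepsilon}$ is Hilbert–Schmidt. Thus the trace of $W(M,M)$ is $Z(K)\neq0$, and there is a real state $v$ whose contraction with the second leg of $W(M,M)$ does not vanish.

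Let $W_v(X)$ be the contraction of $W(X,M)$ with $v$ on the leg of $M$. Suppose that $X$ is a projective plane with one or two legs, and let $e:M_t\to X$ be a band. We are free to attach the tube inside the band. Cutting along the edge of the band then leaves two regular pieces, one of which is the orientable surface $X\setminus e$. In the limit,

$$W_v(X)=Z(X\setminus e)\cdot W_v(M_t)\ ,\tag{11}$$

where the dot denotes the contraction of the new leg.

For $X=M_{t'}$, eq. (11) says that $W_v(M_t)=\Gamma(t)$ for a single crosscap state $\Gamma$. This state is real and non-zero, and $\Gamma(t)$ is normalizable for all $t>0$. For $X=P$, the left side of eq. (11) does not depend on $e$, and this is the crosscap constraint (4). Finally,

$$\lambda=\frac{\|\Gamma(\pi^2/2\beta)\|^2}{Z(K)}>0\ ,$$

so the rescaling required by B is real. All the amplitudes (9) are then real, and the extension is unitary.

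From now on $\Gamma$ has this normalization. The two descriptions of the Klein bottle give, for every $\beta>0$,

$$\mathrm{Tr}\,(\Omega E_\beta)=\sum_\Delta\big\|\Gamma|_{H_\Delta}\big\|^2\,e^{-\pi^2(\Delta-c/12)/\beta}\ .\tag{12}$$

The left side is a signed sum over the spectrum of the oriented theory. It is therefore positive at all temperatures, and it always has the dual expansion assumed in ref. [8].

To obtain the individual coefficients, let $\phi_k$ be orthonormal Hermitian scalar primaries, even under $\Omega$, with dimensions $\Delta_k$. Set $\Gamma_k=(\Gamma,\phi_k)$. By the gluing conditions these numbers determine $\Gamma$. The isometries of the round projective plane give the one-point function $\Gamma_k/(1+|z|^2)^{\Delta_k}$ [3]. On the crosscap $|z|=1$, where the plane and cylinder metrics agree, this equals $2^{-\Delta_k}\Gamma_k$.

Now insert $\phi_i$ and $\phi_j$ in the trace (2), at the fixed points $\theta=0$ and $\theta=\pi$ of the reflection. The rescaling by $\pi/\beta$ yields a factor $(\pi/\beta)^{\Delta_i+\Delta_j}$ and leaves one field on each crosscap. The crosscaps are separated by a length $\pi^2/\beta$, so only the vacuum propagates between them as $\beta\to0$. Hence

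$$\Gamma_i\,\Gamma_j=\lim_{\beta\to0}\ \Big(\frac{2\beta}{\pi}\Big)^{\Delta_i+\Delta_j}\,e^{-\pi^2c/(12\beta)}\ \mathrm{Tr}\big[\,\Omega\,E_\beta\,\phi_i(0)\,\phi_j(\pi)\,\big]\ .\tag{13}$$

This completes the proof of C. The right side involves only $\Omega$ and the bulk OPE, and it fixes all the $\Gamma_k$, including their relative signs. With both fields equal to the identity, eq. (13) reduces to the known expression for the Klein-bottle entropy [16].

## An Example

In the Ising model, let $\Omega$ fix the primaries $\mathbf 1$, $\epsilon$ and $\sigma$. The trace (2) is then $\chi_0+\chi_{1/2}+\chi_{1/16}$, evaluated at $q=e^{-2\beta}$. As $\beta\to0$ the three characters behave as $e^{\pi^2c/(12\beta)}$ times $\frac12$, $\frac12$ and $\frac1{\sqrt2}$, and eq. (13) gives

$$\Gamma_{\mathbf 1}^2=\frac{2+\sqrt2}{2}\ .\tag{14}$$

The field $\sigma$ has no matrix elements within a single conformal family, and so $\Gamma_\sigma=0$.

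The field $\epsilon$ has such matrix elements only in the family of $\sigma$. There $\epsilon(0)$ acts as $\psi\otimes\psi$, where $\psi=\sum_{n\in\mathbb Z}\psi_n$ is the Ramond fermion and $\psi_0^2=\frac12$. Since $\Omega$ exchanges the two factors,

$$\mathrm{Tr}\big[\Omega E_\beta\,\epsilon(0)\big]=\mathrm{Tr}_{1/16}\Big[\big(e^{-\beta(L_0-c/24)}\psi\big)^2\Big]=\chi_{1/16}\sum_{n\in\mathbb Z}\frac1{2\cosh\beta n}\ .\tag{15}$$

The sum behaves as $\pi/2\beta$, and this cancels the prefactor in eq. (13). Therefore

$$\Gamma_{\mathbf 1}\Gamma_\epsilon=\frac1{\sqrt2}\ ,\qquad\Gamma_\epsilon^2=\frac{2-\sqrt2}{2}\ .\tag{16}$$

These are the values obtained in ref. [3], recovered here without any fusion matrix.

The vacuum coefficient can vanish, which is why the proofs normalize $\Gamma$ on the Klein bottle rather than on the projective plane. A known instance [17] is a boson of any radius $R$, with $\Omega$ accompanied by a half-period shift. Poisson resummation gives

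$$\mathrm{Tr}\,(\Omega E_\beta)=\frac{\sum_n(-1)^ne^{-\beta n^2/2R^2}}{\eta(i\beta/\pi)}=\sqrt2\,R\ \frac{\sum_{w\ \mathrm{odd}}e^{-\pi^2R^2w^2/2\beta}}{\eta(i\pi/\beta)}\ ,\tag{17}$$

where $\eta$ is now the Dedekind function. The dual coefficients are positive, as eq. (12) requires, but only odd windings appear and $\Gamma_{\mathbf 1}=0$.

## References

[1] H. Sonoda, Nucl. Phys. B311 (1988) 401, 417.

[2] J. Cardy and D.C. Lewellen, Phys. Lett. B259 (1991) 274; D.C. Lewellen, Nucl. Phys. B372 (1992) 654.

[3] D. Fioravanti, G. Pradisi and A. Sagnotti, Phys. Lett. B321 (1994) 349, hep-th/9311183.

[4] G. Pradisi, A. Sagnotti and Ya.S. Stanev, Phys. Lett. B354 (1995) 279, B356 (1995) 230; Ya.S. Stanev, hep-th/0112222.

[5] J. Fuchs, L.R. Huiszoon, A.N. Schellekens, C. Schweigert and J. Walcher, Phys. Lett. B495 (2000) 427.

[6] J. Fuchs, I. Runkel and C. Schweigert, Nucl. Phys. B678 (2004) 511, hep-th/0306164; J. Fjelstad, J. Fuchs, I. Runkel and C. Schweigert, Theory Appl. Categ. 16 (2006) 342.

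[7] A. Alexeevski and S. Natanzon, Selecta Math. 12 (2006) 307; V. Turaev and P. Turner, Algebr. Geom. Topol. 6 (2006) 1069.

[8] A. Maloney and S.F. Ross, arXiv:1603.04426; I. Tsiares, arXiv:2011.09250.

[9] S. Collier, L. Eberhardt and V.A. Rodriguez, arXiv:2612.03690, Section 2.2.

[10] W. Harada, J. Kaidi, Y. Kusuki and Y. Liu, arXiv:2508.18357.

[11] A. Kapustin, arXiv:1403.1467; D.S. Freed and M.J. Hopkins, Geom. Topol. 25 (2021) 1165.

[12] W.B.R. Lickorish, Proc. Cambridge Philos. Soc. 59 (1963) 307.

[13] J. McNamara and Z. Wang, arXiv:2607.01322.

[14] G. Segal, "The definition of conformal field theory", in *Topology, Geometry and Quantum Field Theory* (Cambridge Univ. Press, 2004).

[15] N. Ishibashi, Mod. Phys. Lett. A4 (1989) 251.

[16] H.-H. Tu, Phys. Rev. Lett. 119 (2017) 261603; J. Caetano and S. Komatsu, arXiv:2111.09901.

[17] I. Brunner and K. Hori, JHEP 07 (2004) 023, hep-th/0208141.
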